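\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}
\newcommand{\prf}[1]{\smallskip\noindent{\em #1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Absence of an Exact Edwards Distribution for the Inherent States\\
of Tapped Lattice Models of Glassy Systems and Granular Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the inherent states visited by a tapped Frustrated
Lattice Gas, or by tapped lattice hard spheres under gravity, follow Edwards'
distribution with one configurational temperature. We prove that this cannot
be exact in the thermodynamic limit, and that no finite number of
temperatures, conjugate to local observables, makes it exact. In every
dimension, at every density below close packing, and for every positive tap
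amplitude and finite tap duration, the stationary state has extensive relative
entropy with respect to each such ensemble. If summable interactions of
infinite range are allowed, an ensemble can describe at most one choice of
amplitude and duration. For weak taps, on the other hand, Edwards' distribution
is invariant up to an error per site and per tap that is exponentially small
in the inverse amplitude.
\end{abstract}

\maketitle

A granular pack at rest and a glass former quenched to zero temperature both
sit in mechanically stable configurations, or inherent states \cite{SW}. A
sequence of taps carries them from one such state to another. Edwards proposed
that the states so visited are equally likely once a few macroscopic
quantities are fixed \cite{Edwards,Baule}.

Fierro, Nicodemi and Coniglio \cite{FNC} tested this idea by Monte Carlo
simulation of two lattice models. They found that the stationary states
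obtained with different tap amplitudes $T_\Gamma$ and durations $\tau_0$ are
labelled by one parameter. They also found that time averages agree with
averages over the weight $\e^{-\beta_{conf}{\cal H}}$ restricted to the
inherent states.

Later evidence is mixed. Edwards' distribution has been derived for some
one-dimensional models in the limit of weak taps \cite{Brey}. It is supported
by simulations and experiments on sphere packs \cite{Pica,Yuan}, and by basin
volumes computed at the unjamming point \cite{Martiniani}. It fails in solvable
spin chains quenched from a random state \cite{DGL}, and tapped packs of equal
volume can differ in stress \cite{Pugnaloni}. Berg, Franz and Sellitto
\cite{BFS} observed small systematic deviations in spin models, and asked
whether the flat measure is exact for any tapped system. The usual remedy is
to introduce further configurational temperatures \cite{BFS,Lefevre,FNC2}. In
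particular, Lef\`evre \cite{Lefevre} argued from simulations of a chain that a
few are enough, their number being set by the range of the dynamics.

To our knowledge, the exact results on tapping are confined to one dimension
or to limiting protocols. Here we treat the two models of Ref.~\cite{FNC} in
any dimension and for any finite tap. We show that neither Edwards'
distribution nor any of its extensions with finitely many temperatures is
exact. The proof first reduces the problem at finite density to a condition on
two particles. It then shows that the distribution of their separation records
the whole past sequence of taps.

\bigskip

Both models are built on a periodic $d$-dimensional cubic lattice of $V=L^d$
sites, with $d\ge1$, and contain a fixed number $N$ of particles. Distances
$|\cdot|$ are measured along the lattice. Units are such that energies are
integers.

In the Frustrated Lattice Gas (FLG) a site is empty, $n_x=0$, or holds a
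particle of orientation $S_x=\pm1$. The energy
\begin{equation}
{\cal H}=\frac12\sum_{\langle xy\rangle}(1-\epsilon_{xy}S_xS_y)\,n_xn_y
\end{equation}
counts the frustrated bonds. The quenched $\epsilon_{xy}=\pm1$ are independent
and unbiased. Each particle attempts a hop to each neighbouring site at rate
$a>0$, keeping its orientation, and a reversal of orientation at rate $b>0$.
We let $N/V\to\rho\in(0,1)$.

In the hard-sphere model (HS) each site carries a vertical column with heights
$z=0,\dots,h$, where $h\ge1$ is fixed. Two particles may not occupy the same or
nearest-neighbour positions, and ${\cal H}$ is the sum of the heights. Each
particle attempts a hop in each of the $2d+2$ directions at rate $a$. We let
$N/[(h+1)V]\to\rho\in(0,1/2)$, where $1/2$ is close packing. The cases
simulated in Ref.~\cite{FNC} have $d=3$ (FLG) and $d=2$ (HS). That paper does
not list the elementary moves, and we have taken the simplest local ones.

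A {\em protocol} is a pair $T_\Gamma=1/\beta\in(0,\infty]$,
$\tau_0\in(0,\infty)$. During a tap, which lasts a time $\tau_0$, allowed
moves are accepted with probability $\min(1,\e^{-\beta\Delta{\cal H}})$. In
the quench that follows, only moves that strictly lower ${\cal H}$ are
accepted. It ends in an inherent state, where no such move exists. We write $K$
for the transition matrix of a tap followed by its quench, and
$s_0,s_1,\dots$ for the successive inherent states.

We consider distributions on the inherent states with $N$ particles of the form
\begin{equation}
\nu(s)=\frac{\e^{-U(s)}}{Z},\qquad U(s)=\sum_A\Phi_A(s).
\label{ens}
\end{equation}
Here $\Phi_A$ depends on the content of a finite set $A$ of sites (columns for
HS) and on the bonds inside $A$. The family $\Phi$ is translation covariant,
does not depend on $L$, and satisfies
\begin{equation}
\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty .
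\label{norm}
\end{equation}
On the periodic lattice we keep the sets of diameter less than $L/2$. The
ensemble has {\em finite range} if $\Phi_A=0$ beyond some diameter. Edwards'
distribution is the case $U=\beta_{conf}{\cal H}$. Maximizing the entropy at
fixed averages of finitely many sums $O_i$ of local observables gives
$U=\sum_i\beta_iO_i$, which also has finite range.

We say that a protocol {\em rejects} the ensemble $\nu$ if there are $c>0$ and
an integer $m$ with the following property. For all large $L$, and in the FLG
for all bond samples outside a set of probability $\e^{-cV}$, there is a set
$B$ of inherent states such that

(i) $\nu(B)\le\e^{-cV}$;

(ii) from any $s_0$, with probability at least $1-\e^{-cV}$, one of
$s_1,\dots,s_m$ lies in $B$.

\noindent
The dynamics then spends a finite fraction of its time in states that the
ensemble practically never produces. Our results hold for both models.

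\stm{Theorem 1.} {\em Every protocol rejects every ensemble of finite range.}

\stm{Theorem 2.} {\em An ensemble satisfying Eq.~(\ref{norm}) is rejected by
all protocols, with at most one exception.}

\stm{Theorem 3.} {\em Let $U=\beta{\cal H}$, that is, $T_{conf}=T_\Gamma$. For
every $\tau_0$, $L$, number of taps $t$ and inherent state $s$,
\begin{equation}
(\nu K^t)(s)\le\nu(s)\exp\big(\kappa\,tV\e^{-\beta/2}\big),
\label{weak}
\end{equation}
with $\kappa=2$ for the FLG and $\kappa=h+1$ for HS.}
\medskip

Let $\pi$ be any stationary distribution of a protocol that rejects $\nu$. By
(ii), $\pi(B)\ge1/(2m)$ for large $L$. The relative entropy is therefore
extensive:
\begin{equation}
\sum_s\pi(s)\ln\frac{\pi(s)}{\nu(s)}
\ge\pi(B)\ln\frac1{\nu(B)}-\ln2\ge\frac{cV}{2m}-\ln2 .
\end{equation}
The same bound holds for the distribution averaged over any $m$ consecutive
taps, so quasi-stationary regimes are covered as well. The set $B$ will be
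defined by inequalities among the densities of finitely many local patterns.
The discrepancy thus concerns macroscopic quantities.

Theorem 2 rules out a description by one continuous parameter even with long
range interactions. A continuous real function of $(T_\Gamma,\tau_0)$ is not
injective on any open set. Of two protocols that are assigned the same
ensemble, at least one rejects it.

Continuous time is only a convenience. With total attempt rate one per
particle, a Monte Carlo tap of $\lfloor\tau_0N\rfloor$ attempts is our tap
conditioned on an event of probability of order $N^{-1/2}$. Conditioning $m$
taps in this way preserves (ii), with a smaller $c$.

\bigskip

We begin the proofs by limiting the reach of the avalanches that occur in a
quench of the FLG. The weighted energy used for this is borrowed from the
theory of majority dynamics \cite{majority}.

\stm{Lemma 1.} {\em In the FLG there is an integer $D=D(d)$ such that no move
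of a quench starts or ends at a site farther than $D$ from all the bonds that
are frustrated when the quench begins.}

\prf{Proof.} Fix a site $o$ and define $\theta>0$ by
$4d(\e^{2\theta}-1)=1/2$. Let $W$ be the sum of
$\e^{-\theta\,{\rm dist}(o,e)}$ over the frustrated bonds $e$. A move starting
at $x$ alters at most $4d$ bonds. Their weights differ from
$\e^{-\theta|x-o|}$ by a factor of at most $\e^{2\theta}$. Since ${\cal H}$
falls by at least 1, $W$ falls by at least $\frac12\e^{-\theta|x-o|}$.

Hence $W$ never increases, and a move can start at $o$ only if initially
$W\ge1/2$. Choose $D$ so that, for all $L$, the bonds at distance $D$ or more
from $o$ have total weight below $1/2$. Then no move starts at the site in the
statement or at one of its neighbours. \fin

For HS the quench moves particles only vertically, and we set $D=h$.

Now put one or two particles on the otherwise empty infinite lattice, with all
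$\epsilon_{xy}=1$ in the FLG. Give an inherent state $\eta$ the weight
\begin{equation}
w(\eta)=\exp\Big\{-\sum_A[\Phi_A(\eta)-\Phi_A(\emptyset)]\Big\},
\end{equation}
and give the other states weight zero. We call the inherent states of two
particles {\em pair states}, and write
$(wK)(\xi)=\sum_\eta w(\eta)K(\eta,\xi)$.

\stm{Lemma 2.} {\em If $(wK)(\xi)>w(\xi)$ for some pair state $\xi$, then the
protocol rejects $\nu$.}
\medskip

The idea is to repeat $\xi$ throughout a large cube. If local patterns had the
frequencies prescribed by $\nu$, each tap would multiply the frequency of this
one by a factor exponential in the volume of the cube. Screening the cube from
its surroundings costs only a factor exponential in its surface. But a
frequency cannot grow for ever.

We use Hoeffding's inequality \cite{Hoeffding}: a sum of at most $V$
independent indicators falls below its mean by $\delta V$ with probability at
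most $\e^{-2\delta^2V}$, and likewise above its mean. The letters $c$ and $C$
denote positive constants independent of $L$.

\prf{Proof. Step 1: geometry.} For a cube $Q$, let $K_Q(\eta,\xi)$ be the
probability of going from $\eta$ to $\xi$ with both particles staying in $Q$
throughout. By monotone convergence we can fix $Q$ and $\lambda>1$ with
$\sum_{\eta\subset Q}w(\eta)K_Q(\eta,\xi)=\lambda^2w(\xi)$. Setting
$y(\eta)=w(\eta)/[\lambda w(\xi)]$, we have
\begin{equation}
\sum_{\eta\subset Q}y(\eta)K_Q(\eta,\xi)=\lambda .
\label{gain}
\end{equation}
Let $\vartheta(r)$ be the sum of $\|\Phi_A\|_\infty$ over the sets $A\ni0$ of
diameter at least $r$. Fix $r\ge D+3$ with $\e^{16\vartheta(r)}\le\lambda$.

A {\em cell} is a copy of $Q$ enlarged by a margin $r$ on every side. A
{\em core} $\Lambda$ is a cube made of $k=n^d$ cells. Its {\em collar}
consists of the sites outside $\Lambda$ within distance $D+2$ of it.

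Tile the lattice, up to $O(L^{d-1})$ sites, with cubes of even side $\ell$,
each with a core in the middle. These cubes are the {\em blocks}, except that
in the FLG we retain only those whose internal bonds all equal $+1$. The
{\em depth} of a site is its distance from the complement of its block, and
the {\em interior} of a block consists of the sites of depth above $D+4$. We
fix $n$ in Step 2 and then take $\ell$ large. In particular the interior
contains the core and collar, and has at least $2|\Lambda|$ sites.

A {\em pattern} $\omega=(\eta_1,\dots,\eta_k)$ puts a pair state
$\eta_i\subset Q$ in each cell and leaves the rest of the core empty. Let
${\cal N}$ be the number of patterns, and $M_\omega(s)$ the number of blocks
whose core shows $\omega$. A block showing $(\xi,\dots,\xi)$ is called
{\em marked}, and $M(s)$ is the number of marked blocks. Put
$y_\omega=\prod_iy(\eta_i)$ and $K_\omega=\prod_iK_Q(\eta_i,\xi)$.

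\prf{Step 2: one tap.} Realize the dynamics with independent Poisson clocks,
one for each directed hop and, in the FLG, one for reversals at each site.
Each ring carries a uniform random number that decides acceptance. The tap and
the quench use independent sets of clocks. For a block showing $\omega$,
consider two events.

The first is that no hop clock touching the collar rings during the tap. In
the FLG we also ask that the reversal clock rings exactly once at each collar
site with a particle $S=-1$, with random number below $\e^{-2d\beta}$, and not
at all at the other collar sites. These reversals are then accepted. The event
has probability at least $p=\e^{-Cn^{d-1}}$, where $C$ does not depend on $n$,
$\ell$ or the state.

The second is that in every cell the pair $\eta_i$, evolved in isolation with
the given clocks, stays in its copy of $Q$ and ends in $\xi$. This event has
probability $K_\omega$ and is independent of the first.

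If both occur, no particle enters the core during the tap. None enters during
the quench either. For HS this is immediate. In the FLG all particles of the
collar have $S=+1$ at the end of the tap. A frustrated bond then lies in a
copy of $Q$ or has an end beyond the collar, so Lemma 1 applies to the
boundary sites of the core. The pairs therefore evolve exactly as in
isolation, and the block ends up marked.

Different blocks use different clocks. Hence, given any $s_t$, with probability
at least $1-\e^{-2\delta^2V}$,
\begin{equation}
M(s_{t+1})\ge p\sum_\omega K_\omega M_\omega(s_t)-\delta V .
\label{dyn}
\end{equation}
We fix $n$ so large that $p\lambda^k\ge3$.

\prf{Step 3: frequencies in the ensemble.} Replace $\xi$ by $\eta\subset Q$ in
an otherwise empty cell of a block. The empty margin ensures that the state
remains inherent. At most four sites change. Terms of $U$ of diameter below $r$
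change exactly as on the empty lattice. The other terms contribute at most
$8\vartheta(r)$, both here and on the empty lattice. Thus $\nu$ is multiplied
by at least $y(\eta)$.

Take $\omega\ne(\xi,\dots,\xi)$. Condition on the set $I$ of blocks that are
marked or show $\omega$, and on the state outside their cores. Whatever the
other blocks of $I$ show, each one shows $\omega$ with probability at least
$y_\omega/(1+y_\omega)$. So $M_\omega$ dominates a binomial variable with
$|I|$ trials and this parameter. Since $M=|I|-M_\omega$, Hoeffding's inequality
gives $\nu(B_\omega)\le\e^{-cV}$ for
\begin{equation}
B_\omega=\{s:\ M_\omega(s)<y_\omega M(s)-\delta V\}
\label{stat}
\end{equation}
and any fixed $\delta>0$. For $\omega=(\xi,\dots,\xi)$ this set is empty,
because $y_\omega<1$.

\prf{Step 4: room for marked blocks.} We now define a class of {\em ample}
states and a constant $\alpha>0$ with two properties.

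(a) From any $s_0$, the state $s_1$ is ample with probability at least
$1-\e^{-cV}$.

(b) An ample state has at least $\alpha V$ disjoint couples of blocks, any
subfamily of which can be {\em converted}. This means that a change inside the
blocks of the subfamily marks all of them and yields an inherent state with
the same $N$.

In the FLG call a block full if all its sites of depth above $D+1$ hold
particles with $S=+1$, and vacant if they are all empty. A state is ample if it
has at least $\alpha V$ blocks of each kind. For (b), couple each of
$\lceil\alpha V\rceil$ full blocks with a vacant one. To convert a couple,
mark both cores and put the $|\Lambda|-4k$ spare particles, with $S=+1$, in the
interior of the vacant block outside its core. No frustrated bond is created,
since a pair state has none: an isolated frustrated pair can always relax.
Only a particle with a frustrated bond can lower the energy, and its options
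depend on the sites within distance 2 of it. None of those sites has changed,
so the new state is inherent.

For (a), group the cubes of the tiling into cubic regions of side
$\ell'\gg\ell$, and let $\rho_0=\min(\rho,1-\rho)$. Regions with fewer than
$\ell^d$ particles hold at most $(\ell/\ell')^dV$ particles in all. For large
$\ell'$, the regions with at least $\ell^d$ particles therefore cover at least
$\rho_0V/2$ sites. The same is true with vacancies in place of particles. Also,
for large $\ell'$ a region contains no block with probability below
$\rho_0/8$. Outside a set of bond samples of probability $\e^{-cV}$, such
regions cover at most $\rho_0V/4$ sites.

In a region with a block and at least $\ell^d$ particles, a bounded sequence of
internal hops and reversals fills the whole block with particles $S=+1$. With
probability bounded below, exactly these clocks ring, in order and with random
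numbers below $\e^{-2d\beta}$, and no other clock touching the region rings
during the tap. By Lemma 1 the block is then full after the quench. A fraction
$3^{-d}$ of these regions can be chosen so that no two touch, and their events
are independent. The same argument produces vacant blocks. Hoeffding's
inequality gives (a) for small $\alpha$.

For HS we declare every inherent state ample, and only (b) needs proof. No
block has density above $1/2$, because $\ell$ is even. Hence a positive
fraction of the blocks have density at least $\rho/2$, and a positive fraction
have density at most $\rho'=(2\rho+1)/4<1/2$. Form at least $\alpha V$ disjoint
couples with one block of each kind. A couple holds between
$\frac\rho2(h+1)\ell^d$ and $(\frac12+\rho')(h+1)\ell^d$ particles.

To convert a subfamily, set the depth to zero outside its blocks and remove
every particle with ${\rm depth}+z>h$. A particle above the floor is held up
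by one at height $z-2$ in its column or at height $z-1$ in an adjacent column.
The supporting particle has no larger value of ${\rm depth}+z$, so what remains
is inherent. Only $O(\ell^{d-1})$ particles remain in each couple, all at depth
at most $h$.

Next mark the cores, and fill the rest of the interiors with a checkerboard
packing. This packing is inherent and holds $(h+1)\ell^d-O(\ell^{d-1})$
particles per couple. It stays inherent when particles are removed one at a
time from the top down. For large $\ell$ we can thus restore the original
number of particles in each couple. This proves (b).

\prf{Step 5: marked blocks are not rare.} Let $B_0$ be the set of ample states
with $M<\gamma V$, and put $j=\lceil\gamma V\rceil$. For each $s\in B_0$ fix a
family of couples as in (b), and convert any $j$ of them. There are at least
$(\alpha V/j)^j$ choices. By Eq.~(\ref{norm}), each image has weight at least
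$\e^{-Cj}\nu(s)$.

An image has at most $3j$ marked blocks, and the converted blocks are among
them. The list of converted blocks and their former content determine $s$ and
the choice made. Each image therefore arises in at most $2^{3j}\e^{Cj}$ ways.
Summing the weights of the images gives
\begin{equation}
\nu(B_0)\le\left(\frac{8\,\e^{2C}j}{\alpha V}\right)^{j},
\end{equation}
with $C$ independent of $\gamma$. We fix $\gamma>0$ so small that the right
side is at most $\e^{-\gamma V}$ for large $L$.

\prf{Step 6: iteration.} Take $\delta=\gamma/({\cal N}+1)$ and
$B=B_0\cup\bigcup_\omega B_\omega$. Property (i) follows from Steps 3 and 5.
Suppose that $s_t\notin B$, that $M(s_t)\ge\gamma V$, and that Eq.~(\ref{dyn})
holds. Equations (\ref{gain}) and (\ref{stat}) then give
\begin{equation}
M(s_{t+1})\ge p\lambda^kM(s_t)-\gamma V\ge2M(s_t).
\end{equation}
Choose $m$ with $2^{m-1}\gamma>1$. With probability at least $1-\e^{-cV}$, the
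state $s_1$ is ample and Eq.~(\ref{dyn}) holds for $t=1,\dots,m-1$. If none of
$s_1,\dots,s_m$ were in $B$, we would have $M(s_1)\ge\gamma V$ and hence
$M(s_m)>V$, which is impossible. This proves (ii). \fin

\bigskip

It remains to study two particles. Suppose that a protocol does not reject
$\nu$. By Lemma 2, $wK\le w$ on all pair states.

Let $w_t$ be the weight $w$ evolved for a time $t$ of the tap. Label the two
particles, and put the first at the origin and the second at the site, or
column, $u$. Let $g_t(u)$ be the sum of $w_t$ over their orientations or
heights. For $|u|\ge2$ the pair states are just the combinations of two
one-particle inherent states. The logarithm of $w$ differs from the sum of the
two one-particle logarithms by at most $4\sum_{A\ni0,u}\|\Phi_A\|_\infty$. By
Eq.~(\ref{norm}) there is thus a constant $G$ such that $g_0-G$ is absolutely
summable. If the range is finite, $g_0-G$ has finite support.

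A hop between two different separations, both with $|u|\ge2$, is always
accepted. Therefore
\begin{equation}
\partial_tg_t=2a\nabla^2g_t+\sigma_t ,
\label{heat}
\end{equation}
where $\nabla^2$ is the lattice Laplacian and the source $\sigma_t$ vanishes
for $|u|\ge3$. The source is the divergence of a current of finite support, so
its sum is zero. Since $\nabla^2$ is a bounded operator, Duhamel's formula
shows that $g_t-G$ is smooth in $t$ in the space $\ell^1$ of summable
functions, and that its sum is constant.

The quench only redistributes $g$ within $|u|\le2$. So the sum of $wK-w$ over
pair states, modulo translations, is zero. Every term is nonpositive, and
hence $wK=w$. We may then extend $w_t$ and $g_t$ to all real times, with period
$\tau_0$ and continuity from the right.

The weight of the second shell,
\begin{equation}
Y(t)=\sum_{|u|=2}g_t(u),
\end{equation}
is smooth between quenches and {\em singular at every quench}. In the FLG,
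frustrated pairs have positive weight at the end of a tap. The quench
separates them to $|u|=2$ with positive probability, and does not move the
pairs that are already there. So $Y$ jumps upwards.

For HS the quench leaves $g$ unchanged. Among the currents into and out of the
second shell, only the one from $|u|=2$ to $|u|=1$ depends on the heights: it
requires them to differ. This current is positive just before the quench. It
is zero just after, when both particles of any pair with $|u|=2$ lie on the
floor. So $\dot Y$ jumps upwards.

The next lemma shows that the tail of $g_0$ remembers these singularities. It
is an elementary relative of the uniqueness theorems for discrete evolution
equations \cite{Jaming}.

\stm{Lemma 3.} {\em Let $f_t(u)$, $t\le0$, be bounded and right-continuous in
$\ell^1$. Suppose that it is smooth in $t$ except at a discrete set of times,
where it can jump only on $|u|\le2$, and that between these times
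$\partial_tf=2a\nabla^2f$ for $|u|\ge3$. If $f_0$ has finite support, then
$f_t(u)=0$ for all $t<0$ and $|u|\ge2$.}

\prf{Proof.} Write $u=(u_1,u_\perp)$. Take any $R\ge2$ such that $f_0$
vanishes for $u_1>R$. For $q_1\in(0,\pi)$ and real $q_\perp$, set
\begin{align*}
F(t)&=\sum_{l\ge1}\sum_{u_\perp}f_t(R+l,u_\perp)\sin(lq_1)\,
\e^{iq_\perp\cdot u_\perp},\\
\varphi(t)&=\sum_{u_\perp}f_t(R,u_\perp)\,\e^{iq_\perp\cdot u_\perp}.
\end{align*}
The function $F$ is bounded and continuous. Summation by parts gives
$\dot F=-\Omega F+2a\varphi\sin q_1$, with
$\Omega=4a\sum_{i=1}^d(1-\cos q_i)>0$. Hence
\begin{equation}
0=F(0)=2a\sin q_1\int_{-\infty}^0\e^{\Omega t}\varphi(t)\,dt .
\end{equation}
As $q_1$ varies, $\Omega$ covers an interval, while $\varphi$ does not change.
The Laplace transform of $\varphi$ is analytic for ${\rm Re}\,\Omega>0$, so it
vanishes identically, and $\varphi=0$. This holds for every $q_\perp$, every
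large $R$ and each of the $2d$ directions. The set $\Sigma$ of points $u$ with
$f_t(u)\ne0$ for some $t<0$ is therefore finite.

Suppose that $\Sigma$ contains a point with $|u|\ge2$. Choose $u\in\Sigma$
with $|u|$ maximal and, among these points, with $|u_1|$ maximal. Let $u'$ be
a neighbour of $u$ with $|u_1'|=|u_1|+1$. Then $|u'|\ge3$ and
$u'\notin\Sigma$. Every other neighbour $v$ of $u'$ has either $|v|>|u|$, or
$|v|=|u|$ and $|v_1|>|u_1|$, so it lies outside $\Sigma$. The equation at $u'$
reduces to $0=2af_t(u)$, a contradiction. \fin

\prf{Proof of Theorem 1.} Suppose that a protocol does not reject an ensemble
of finite range. Lemma 3 applies to $f=g-G$, so $Y$ is constant for $t<0$.
This contradicts its singularity at $t=-\tau_0$. \fin

\prf{Proof of Theorem 2.} Suppose that two protocols do not reject $\nu$. They
give two periodic functions $g$ and $g'$, and $g_0=g_0'$ because $w$ depends
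only on the ensemble. Lemma 3 applied to $g-g'$ shows that they have the same
$Y(t)$ for $t<0$. The singular times of $Y$ determine $\tau_0$, so the
durations agree. By periodicity, the two functions $Y$ also agree for $t\ge0$.

In the FLG, the only term of $\dot Y(0^+)$ that depends on the amplitude is the
flow of oppositely oriented pairs from $|u|=2$ to $|u|=1$. Thus
$\dot Y(0^+)=C_1-C_2\e^{-\beta}$, where $C_1$ and $C_2>0$ do not depend on the
protocol.

For HS, only the rate of upward hops depends on the amplitude. These hops do
not change $u$, so they affect $\dot Y$ only through the current from $|u|=2$
to $|u|=1$. At $t=0$ they turn floor pairs with $|u|=2$ into pairs of unequal
heights at rate $2a\e^{-\beta}$. Thus $\ddot Y(0^+)=C_1-C_2\e^{-\beta}$, again
with $C_1$ and $C_2>0$ independent of the protocol. In both models the
amplitudes agree. \fin

\bigskip

We turn to the sense in which Edwards' distribution is a good approximation.
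The argument bounds the sum over a basin of attraction, a quantity familiar
from Refs.~\cite{SW,FNC2}.

\prf{Proof of Theorem 3.} Let $\mu(x)=\e^{-\beta{\cal H}(x)}/Z$ on all
configurations $x$ of $N$ particles, with $Z$ as in Eq.~(\ref{ens}). Then
$\nu\le\mu$, and by detailed balance the tap leaves $\mu$ invariant. Hence
\[
(\nu K)(s)\le\nu(s)\sum_x\e^{-\beta[{\cal H}(x)-{\cal H}(s)]},
\]
where $x$ runs over the configurations from which a quench can reach $s$. If
$x$ differs from $s$ at $j$ positions, the quench needs at least $j/2$ moves,
and ${\cal H}(x)-{\cal H}(s)\ge j/2$. The sum is therefore at most
$(1+2\e^{-\beta/2})^V$ for the FLG and $(1+\e^{-\beta/2})^{(h+1)V}$ for HS.
This gives Eq.~(\ref{weak}) for $t=1$, and iteration gives the rest. \fin

A system prepared in Edwards' distribution thus departs from it by a relative
entropy per site of at most $\kappa t\e^{-\beta/2}$ after $t$ taps. This is
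consistent with the observation that $T_{conf}\simeq T_\Gamma$ for weak taps
\cite{FNC2}, although it is not a bound on the stationary state.

Effective interactions of infinite range have been found perturbatively in
lattice gases driven by a field \cite{LT}, and rare configurations are a
classical probe of non-Gibbsian behaviour \cite{EFS}. The argument given here
needs no small parameter, no anisotropy and no information on the stationary
state. Its price is that the constant $c$ comes from rare patterns and is
extremely small. There is accordingly no conflict with the numerical agreement
found for small systems in Ref.~\cite{FNC}.

The theorems concern the ensemble as a whole. They do not decide how closely
the energy and its variance, taken alone, follow a master curve. Theorems 1
and 2 do not cover $\tau_0=\infty$ or quenches that accept moves at constant
energy. We also leave open whether the exception allowed by Theorem 2 can
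occur.

In conclusion, for the Frustrated Lattice Gas and for lattice hard spheres
under gravity, a maximum entropy distribution with finitely many
configurational temperatures can only approximate the tapped state. The quench
disturbs close pairs of particles, and diffusion during the taps carries the
disturbance to all distances. Within the class of Eqs.~(\ref{ens}) and
(\ref{norm}), an exact ensemble would need interactions of infinite range, and
these would have to encode both the amplitude and the duration of the taps.

\end{document}
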